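# Commuting equivalence relations: when unary negation and modal logics have the finite model property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study logics with arbitrarily many equivalence relations, where a graph Γ prescribes which pairs of them commute. The unary negation fragment has the finite model property exactly when Γ is a forest and no two commuting relations are both allowed in quantifier blocks with more than two variables. For modal logic with common knowledge operators for a given family of groups we obtain a trichotomy. Satisfiability is elementary if Γ is a forest, undecidable in the presence of one of three explicit obstructions, and Tower-complete otherwise. In both settings decidability coincides with the finite model property.

## 1 Introduction

The unary negation fragment, UNFO [5], permits negation only in front of formulas with at most one free variable. It contains modal logic and unions of conjunctive queries. Danielski and Kieroński [6] proved that it keeps the finite model property when any number of binary symbols must be interpreted as equivalences. No law relates these equivalences to one another, so their proof can start from a tree-like model.

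A basic law relating two equivalences is commutation, $E\circ F=F\circ E$. It holds for the rows and columns of a table, for congruences of a group, and for agents who observe independent parts of a system. In algebraic logic it is the law $\exists x\exists y=\exists y\exists x$. Commutation rules out tree-like models, and it is a classical source of undecidability. Modal logic is undecidable over three pairwise commuting equivalences [14], whereas cylindric algebras without the commutativity axioms have a decidable equational theory [15].

We determine exactly how much commutation can be allowed. Fix a finite simple graph Γ with vertex set $V$. A *Γ-structure* interprets each symbol $E_v$, $v\in V$, as an equivalence, so that $E_u$ and $E_v$ commute whenever $uv$ is an edge. All models below are Γ-structures.

For $Q\subseteq V$, let $\mathrm{UNFO}_Q$ be the part of UNFO in which the symbols $E_v$ with $v\notin Q$ are confined to two-variable quantifier blocks. Thus $\mathrm{UNFO}_V$ is the whole fragment, and $\mathrm{UNFO}_\emptyset$ contains its two-variable version.

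**Theorem 1.1.** *If Γ is a forest and $Q$ is an independent set, then every satisfiable $\mathrm{UNFO}_Q$ formula has a finite model of elementary size. Otherwise $\mathrm{UNFO}_Q$ is undecidable and lacks the finite model property.*

The finite model property from [6] is the case of an edgeless graph, and we use it in the proof.

Cycles can be admitted if quantification over the whole structure is given up. Let $\mathcal G$ be a family of nonempty subsets of $V$, called *groups*, which contains all singletons. The modal logic $\mathrm{ML}(\mathcal G)$ has, for each group $G$, a modality for the equivalence generated by the $E_v$ with $v\in G$. This is epistemic logic with common knowledge for the groups in $\mathcal G$. Call $(\Gamma,\mathcal G)$ *tame* if

- (t1) Γ has no triangle;
- (t2) no group contains all the vertices of a cycle of Γ;
- (t3) Γ has no 4-cycle $abcd$ such that each of $\{a,c\}$ and $\{b,d\}$ is contained in a group.

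**Theorem 1.2.** *If $(\Gamma,\mathcal G)$ is tame, then $\mathrm{ML}(\mathcal G)$ has the finite model property. Its satisfiability problem is then elementary if Γ is a forest, and Tower-complete if Γ has a cycle. If $(\Gamma,\mathcal G)$ is not tame, then $\mathrm{ML}(\mathcal G)$ is undecidable and lacks the finite model property.*

For example, five agents arranged in a pentagon may use common knowledge for all proper subsets at once. Adding it for the set of all five makes the logic undecidable.

For singleton groups, Jónsson–Tarski duality gives an algebraic reading. Take diagonal-free cylindric algebras and keep the commutativity axioms only for the edges of Γ. The resulting equational theory is decidable if and only if Γ has no triangle.

**Related work.** The closest earlier results concern fusions and products of modal logics. Fusions correspond to disjoint unions of graphs [13]; for fusions sharing an S5 modality see [12]. A single edge gives S5×S5 [17], and complete bipartite graphs give products of multi-agent logics. Such products are decidable with common knowledge in one factor and undecidable with it in both [8]. We know of no earlier treatment of arbitrary graphs, or even of the pentagon.

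Our main tool enlarges the equivalences piece by piece until they have finitely many classes. It develops the filtrations used for products by Gabbay and Shehtman [9] and Shehtman [18]. A product has two dimensions, which can be treated one after the other. A general graph has no such decomposition, and the central step is to find an order in which the pieces can be treated (Lemma 5.2).

Several other ideas are borrowed. Our unravellings are parts of right-angled buildings [7]. Section 4.2 adapts the copying method of Gargov and Passy [10]. The counters in Section 6.2 go back to Stockmeyer [19], and similar ones give the non-elementary lower bound for K×K [11].

**Organization of the paper.** Section 2 fixes terminology, and Section 3 explains how to enlarge equivalences. Sections 4 and 5 prove the positive parts of Theorems 1.1 and 1.2. Section 6 gives the lower bounds, and Section 7 lists remaining questions.

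## 2 Preliminaries

### 2.1 Logics and structures

Signatures consist of the symbols $E_v$ and of further relation symbols, called *base* symbols. The graph Γ is fixed, $k=|V|$, and $N(v)$ is the set of neighbours of $v$. A *$v$-class* is a class of $E_v$. The *index* of an equivalence is the number of its classes. For $G\subseteq V$, we write $E_G$ for the equivalence generated by the $E_v$ with $v\in G$.

We use the following presentation of UNFO [5]. Formulas with at most one free variable are generated from one-variable atoms by Boolean connectives and by *blocks* $\exists\bar y\,\theta(x,\bar y)$. Here θ is a positive Boolean combination of atoms, including equalities, and of previously generated formulas.

A block is *narrow* if $\bar y$ is a single variable, and *wide* otherwise. In $\mathrm{UNFO}_Q$, the atoms directly combined in a wide block may not use $E_v$ with $v\notin Q$. These symbols may still occur inside the one-variable constituents of the block.

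Formulas of $\mathrm{ML}(\mathcal G)$ are generated from unary symbols by Boolean connectives and operators $\Diamond_G$, $G\in\mathcal G$. The formula $\Diamond_G\psi$ holds at $a$ if ψ holds somewhere in the $E_G$-class of $a$. We write $\Box_G$ for $\neg\Diamond_G\neg$ and $\Diamond_v$ for $\Diamond_{\{v\}}$. Tower-completeness refers to elementary reductions [16].

### 2.2 Normal form

Replace an innermost block by a fresh atom $P(x)$, and add the conjuncts $\forall x\exists\bar y(\neg P(x)\vee\theta)$ and $\forall x\forall\bar y\,\neg(\theta\wedge\neg P(x))$. Repeating this turns a $\mathrm{UNFO}_Q$ sentence into a conjunction of

$$\text{witness conjuncts }\ \forall x\exists\bar y\,\theta\qquad\text{and}\qquad\text{universal conjuncts }\ \forall x\forall\bar y\,\neg\theta ,$$

which is satisfiable over the same domains. Each θ is quantifier-free and negates only one-variable formulas. Each conjunct is either narrow, or is wide and mentions no $E_v$ with $v\notin Q$.

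The *1-type* of an element is the set of one-variable literals it satisfies. In Section 4, homomorphisms are required to preserve 1-types. They then preserve the formulas θ.

### 2.3 Basic facts

Equivalences $E,F$ commute as soon as $E\circ F\subseteq F\circ E$, by taking converses. If two equivalences commute with $E$, so does the equivalence they generate.

If Γ′ is an induced subgraph of Γ, every Γ′-structure becomes a Γ-structure when the missing symbols are interpreted as equality. Lower bounds can therefore be proved on induced subgraphs.

## 3 Enlarging the equivalences

A *wall of type $v$*, or *$v$-wall*, is a class of $E_{\{v\}\cup N(v)}$, tagged with $v$.

A family $(F_u)_{u\in U}$ of equivalences on a set $D$ has *height at most $h$* if the following holds. There is a rooted forest on $D$ of depth at most $h$, with edges labelled by elements of $U$, such that each $F_u$ is generated by the edges labelled $u$. A single equivalence has height at most 1.

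Suppose the walls of a Γ-structure are partitioned into *batches* numbered $1,\dots,n$, each containing walls of only one type. Let $b_v(a)$ be the number of the batch containing the $v$-wall of $a$. Put

$$a\,E_u^{>j}\,a'\iff a=a',\ \text{ or }\ a\,E_u\,a'\text{ and }b_u(a)>j .$$

The partition is a *schedule of length $n$ and height $h$* if, for all $v$ and $j$, the family $(E_u^{>j})_{u\in N(v)}$ has height at most $h$ on $\{a:b_v(a)=j\}$.

If Γ is a forest, every Γ-structure has a schedule of length $k$ and height 1. Order $V$ so that each vertex has at most one later neighbour, and make one batch for each type.

**Lemma 3.1.** *Let $\mathfrak A$ have a schedule of length $n$ and height $h\ge1$. For each $v$, let $\ell_v$ be a labelling of $A$ with finitely many values which is constant on $v$-classes. Then there are equivalences $E'_v\supseteq E_v$ of finite index which form a Γ-structure, such that $\ell_v$ is constant on $E'_v$-classes. The indices are bounded by a tower of $O(nh)$ exponentials in the number of labels.*

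*Proof.* We first show that, given a family of height at most $h$ and a finite colouring, some equivalence ≈ of finite index refines the colouring and commutes with every member of the family.

Define the *lower type* of a node of the forest to be its colour together with the set of pairs (edge label, lower type) of its children. Let $a\approx a'$ if the paths from the roots to $a$ and $a'$ carry the same sequence of lower types and edge labels. If $a\approx a'$, every forest edge at $a$ is matched by an equally labelled edge at $a'$ whose other endpoint is equivalent. Hence ≈ commutes with every $F_u$. Its index is bounded by $O(h)$ exponentials in the number of colours.

Now add to $\ell_v$ the values of $b_v$ and of $b_u$ for $u\in N(v)$. These are constant on $v$-classes. We process the batches in order. Throughout, we keep a Γ-structure in which each $\ell_v$ is constant on $v$-classes.

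Let batch $j$ have type $v$, and let $D=\{a:b_v(a)=j\}$. We change only $E_v$, and only on $D$, where it will acquire finite index. Because of the added labels, $D$ is closed under the current $E_v$ and under the current $E_u$ for $u\in N(v)$.

Colour $a\in D$ by $\ell_v(a)$ and by its current $u$-class for every $u\in N(v)$ with $b_u(a)<j$. There are finitely many colours, since those batches have been processed. Take ≈ as above for the family $(E_u^{>j})_{u\in N(v)}$.

This ≈ commutes on $D$ with the current $E_u$, for each $u\in N(v)$. Indeed, let $a'\approx a\,E_u\,c$. If $b_u(a)<j$, then $a'\,E_u\,c$ by the choice of colours. If $b_u(a)>j$, the $u$-class of $a$ is still unchanged, so $a\,E_u^{>j}c$. Hence $a'\,E_u\,c'\approx c$ for some $c'$.

Replace $E_v$ on $D$ by the equivalence generated by $E_v$ and ≈. It has finite index, preserves $\ell_v$, and commutes with $E_u$ for all $u\in N(v)$. After $n$ steps every relation has finite index. ∎

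**Corollary 3.2.** *If an $\mathrm{ML}(\mathcal G)$ formula ψ has a model with a schedule of length $n$ and height $h\geq 1$, then it has a finite model whose size is bounded by $O(nh)$ exponentials in $|\psi|$.*

*Proof.* Let $\ell_v(a)$ be the set of subformulas $\Diamond_G\chi$ of ψ with $v\in G$ that hold at $a$. Apply Lemma 3.1. We have $E_G\subseteq E'_G$, and the old truth value of $\Diamond_G\chi$ is constant on $E'_G$-classes. By induction, no subformula changes its truth value anywhere.

Identify the elements that are related by all $E'_v$ and satisfy the same subformulas. The quotient is finite. The quotient map preserves and reflects every $E'_v$, so the quotient is a Γ-structure in which ψ is satisfied. ∎

This proves Theorem 1.2 for forests.

## 4 Small model theorem for $\mathrm{UNFO}_Q$

Let Γ be a forest and let $Q$ be independent. Fix a normal form sentence φ and a model $\mathfrak A$. Let $t\ge2$ bound the number of variables in a conjunct.

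**Lemma 4.1.** *The sentence φ has a model $\mathfrak C$, possibly infinite, in which every $E_v$ with $v\notin Q$ has finite index, elementary in $|\varphi|$.*

We first derive the positive part of Theorem 1.1. Call the classes of $\bigcap_{v\notin Q}E_v$ in $\mathfrak C$ *colours*, and name them by fresh unary symbols. For a union of colours $D$, let $P_D(x)$ be the disjunction of their names.

In φ, replace every atom $E_v(x,y)$ with $v\notin Q$ by $\bigvee_D(P_D(x)\wedge P_D(y))$, where $D$ ranges over the $v$-classes. Add conjuncts saying that the colours are nonempty and partition the domain.

Next consider an edge $uv$ with $u\in Q$, so that $v\notin Q$. For a $v$-class $D$, let $D^u$ be the union of the $u$-classes meeting $D$. By commutation, $D^u$ is a union of $v$-classes. Add the conjunct

$$\forall x\,\big(P_{D^u}(x)\leftrightarrow\exists y\,(E_u(x,y)\wedge P_D(y))\big).\tag{1}$$

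We obtain a satisfiable UNFO sentence whose only distinguished symbols are the $E_u$ with $u\in Q$. By [6], every satisfiable UNFO sentence with equivalences has a model of doubly exponential size. Take such a model, and define $E_v$ for $v\notin Q$ by the disjunctions above. Then φ holds.

Commutation holds along edges outside $Q$ because all colours are realized. For an edge $uv$ with $u\in Q$, suppose $x\,E_v\,y\,E_u\,z$, and let $D$ be the $v$-class of $z$. By (1), $y$ satisfies $P_{D^u}$. Hence so does $x$, and (1) gives $w$ with $x\,E_u\,w\,E_v\,z$.

It remains to prove Lemma 4.1.

### 4.1 Joining copies of the model

For $I\subseteq V$ and $a\in A$, let $S_I(a)$ be the set of 1-types of the elements related to $a$ by all $E_v$ with $v\in I$.

Form an auxiliary structure $\hat{\mathfrak A}$ as follows. Keep the base relations, drop the equivalences, and name each 1-type by a unary symbol. For every $v\in Q$ and every $v$-class, add a new element, its *hub*, joined to the members of the class by a binary relation $M_v$.

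The *profile* of an element is the set of equality-free primitive positive formulas, with one free variable and at most $t(k+1)$ quantified variables, that it satisfies. There are elementarily many profiles.

**Claim 4.2.** *Glue disjoint structures $\mathfrak X,\mathfrak Y$ by identifying hubs $p\in X$ and $q\in Y$ with the same profile. Then no element changes its profile.*

*Proof.* Consider a satisfying assignment whose free variable is sent into $X$. Let $\bar y$ be the variables sent into $Y\setminus\{q\}$. Every atom containing one of them holds in $\mathfrak Y$, and its variables outside $\bar y$ are sent to $q$. These atoms thus form a formula in the profile of $q$. Since $p$ has the same profile, we can reassign $\bar y$ inside $X$. The other case is symmetric. ∎

For $v\in Q$, let $\ell_v(a)$ be the profile of the hub of the $v$-class of $a$. For $v\notin Q$, let $\ell_v(a)=S_{\{v\}}(a)$. Lemma 3.1 gives equivalences $E'_v$ on $A$ of elementary index.

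Start with one copy of $\hat{\mathfrak A}$ and proceed in ω rounds, each time treating all hubs not yet treated. Suppose a hub represents the $v$-class $K$. For every $v$-class $K'$ in the same $E'_v$-class as $K$, attach a fresh copy of $\hat{\mathfrak A}$ by identifying its hub for $K'$ with the given hub.

Let $B$ be the set of non-hub elements, and let $f:B\to A$ be the natural map. Define $\mathfrak B$ on $B$ as follows.

- Base relations are inherited from the copies.
- For $v\in Q$, two elements are $E_v$-related if they share their $M_v$-hub.
- For $v\notin Q$, we put $x\,E_v\,y$ if $f(x)\,E'_v\,f(y)$.

Write $\sigma_Q$ for the base symbols together with the $E_v$, $v\in Q$. The structure $\mathfrak B$ has the following properties.

- (b1) On each copy, $f$ is a $\sigma_Q$-isomorphism onto $\mathfrak A$ whose inverse preserves all $E_v$. Every base atom lies within one copy.
- (b2) Every set of at most $t$ elements has a $\sigma_Q$-homomorphism into $\mathfrak A$.
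- (b3) $\mathfrak B$ is a Γ-structure.

Property (b1) is immediate. For (b2), the given elements and their hubs lie in a structure obtained by finitely many gluings. By Claim 4.2, the primitive positive formula describing them holds in $\hat{\mathfrak A}$.

For (b3), observe that for every $v$, the map $f$ sends each $v$-class of $\mathfrak B$ onto an $E'_v$-class. Every edge can be written $uv$ with $v\notin Q$. If $x\,E_u\,y\,E_v\,z$, there is $a$ with $f(x)\,E'_v\,a\,E'_u\,f(z)$. Take a preimage $w$ of $a$ in the $u$-class of $z$. Then $x\,E_v\,w\,E_u\,z$.

### 4.2 Removing accidental connections

In $\mathfrak B$, two elements may be related by a combination of equivalences that φ forbids. We now separate such elements while keeping commutation.

Call $I\subseteq V$ *controlled* if $|I|\ge2$ and $I\not\subseteq Q$. Let $m$ be the larger of $t$ and the number of sets of 1-types. For each controlled $I$ and each class $X$ of $\bigcap_{v\in I}E_v$ in $\mathfrak B$, fix a surjection

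$$\lambda_{I,X}:\mathbb Z_m\to\{S_I(f(x)):x\in X\}.$$

A *tag* $g$ assigns a value $g(I,v)\in\mathbb Z_m$ to each pair with $v\in I\subseteq V$. The elements of $\mathfrak C$ are the pairs $(x,g)$ with $x\in B$ such that, for every controlled $I$,

$$\lambda_{I,X}\Big(\sum_{v\in I}g(I,v)\Big)=S_I(f(x)),\qquad\text{where }X\text{ is the class of }x.\tag{2}$$

The conditions for different $I$ involve disjoint coordinates. Each can be met by adjusting any one of its coordinates.

Put $(x,g)\,E_v\,(y,g')$ if $x\,E_v\,y$ in $\mathfrak B$ and $g(I,v)=g'(I,v)$ for all $I\ni v$.

A base atom holds of a tuple of elements $p_i=(x_i,g_i)$ if it holds of the $x_i$ in $\mathfrak B$ and

$$\text{for all }i,j\text{ and all }v\notin Q,\quad p_i\,E_v\,p_j\ \text{ implies }\ f(x_i)\,E_v\,f(x_j)\text{ in }\mathfrak A.\tag{3}$$

The projection $\mathfrak C\to\mathfrak B$ is a homomorphism. The relations $E_v$ with $v\notin Q$ have elementary index.

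### 4.3 Correctness of the construction

*Commutation.* Let $uv$ be an edge, and suppose $(x,g)\,E_u\,p\,E_v\,(z,g')$. By (b3), the elements $w$ with $x\,E_v\,w\,E_u\,z$ form a nonempty class of $E_u\cap E_v$.

Take a tag with the $v$-coordinates of $g$ and the $u$-coordinates of $g'$. Choose $w$ in this class so that (2) holds for $I=\{u,v\}$. Every other controlled set still has a free coordinate, which we adjust. The resulting element is $E_v$-related to $(x,g)$ and $E_u$-related to $(z,g')$.

*Universal conjuncts.* The wide ones hold by (b2). For the narrow ones, it suffices to map any two distinct elements $(x,g)$ and $(y,g')$ homomorphically into $\mathfrak A$. If some base atom involves both, send them to $f(x)$ and $f(y)$. This works by (b1) and (3).

Otherwise let $I$ be the set of those $v$ for which $E_v$ relates them. If $I\subseteq Q$, use (b2). If not, then $S_I(f(x))=S_I(f(y))$, by (2) when $|I|\ge2$ and by the choice of labels when $|I|=1$. So some element of $A$ with the 1-type of $y$ is related to $f(x)$ by all $E_v$, $v\in I$. This gives the homomorphism.

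*Witness conjuncts.* Given $(x,g)$, take witnesses for $f(x)$ in $\mathfrak A$ and transfer them to the copy containing $x$. A witness equal to $x$ is lifted to $(x,g)$. We need tags for the others.

For a narrow conjunct with witness $y\ne x$, let $J=\{v:f(x)\,E_v\,f(y)\text{ in }\mathfrak A\}$. Copy from $g$ all $v$-coordinates with $v\in J$. For $v\notin J$, make the coordinate $(\{v\},v)$ differ from that of $g$. Condition (2) is inherited when $I\subseteq J$, and otherwise it has a free coordinate. The two elements are now related by exactly the $E_v$ with $v\in J$. So (3) holds and their base atoms are retained.

For a wide conjunct, copy from $g$ all $v$-coordinates with $v\in Q$. For each $v\notin Q$, give the at most $t$ distinct elements pairwise different coordinates $(\{v\},v)$. Meet each condition (2) by adjusting a coordinate outside $Q$. No $E_v$ with $v\notin Q$ relates two distinct lifted elements, so all $\sigma_Q$-atoms are retained.

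This proves Lemma 4.1. ∎

## 5 Small model theorem for tame modal logics

Let $(\Gamma,\mathcal G)$ be tame. Let ψ, of modal depth at most $d\ge1$, hold at $a_0$ in $\mathfrak A$. We may assume that $\mathfrak A$ is countable: close $\{a_0\}$ under witnesses for commutation and under paths witnessing subformulas of ψ. By Corollary 3.2, it is enough to find a model with a schedule.

### 5.1 Traces

Take countably many *letters* of each *type* $v\in V$. Two letters *commute* if their types are adjacent. A *trace* is a word up to exchanging neighbouring commuting letters.

The occurrences of letters in a trace are partially ordered, with $p<q$ if $p$ precedes $q$ in every representative. *Prefixes* correspond to down-closed sets. Incomparable occurrences commute, and an occurrence does not commute with one that covers it. By (t1), a trace has at most two maximal occurrences. For the same reason, its occurrences with types in a given $N(v)$ form a chain.

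A trace is *reduced* if no occurrence covers another of the same type. For reduced $w$, let $w^v$ be $w$ with its maximal occurrence of type $v$ removed, if it has one, and $w$ otherwise. Define $w\,E_v\,w'$ by $w^v=w'^v$. A $v$-class then consists of a trace $g=g^v$ and all $g\alpha$ with α of type $v$.

The reduced traces form a Γ-structure. Indeed, for an edge $uv$, a class of $E_{\{u,v\}}$ consists of the traces $g$, $g\alpha$, $g\beta$, $g\alpha\beta$. Here $g$ is fixed and has no maximal occurrence of type $u$ or $v$, while α and β range over the letters of these types. This is a grid whose rows and columns are the $u$-classes and $v$-classes.

Let $\mathrm{alt}(w)$ be the least $n$ such that every chain in $w$ can be cut into at most $n$ consecutive pieces, each having all its types in one group. Let $T$ be the set of reduced traces with $\mathrm{alt}(w)\le d$. It is closed under prefixes. A chain in $g\alpha\beta$ lies in $g\alpha$ or in $g\beta$, so $T$ meets each grid in a subgrid. Thus $T$ is a Γ-structure too.

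Steps along the $E_v$ with $v$ in a group $G$ lead from $w$ only to traces $w_0s$, where $w_0$ is a prefix of $w$ and $s$ has its types in $G$. Therefore, among all reduced traces,

$$w\,E_G\,w'\ \text{ implies }\ \mathrm{alt}(w')\le\mathrm{alt}(w)+1.\tag{4}$$

### 5.2 Unravelling

**Lemma 5.1.** *The unary symbols can be interpreted on $T$ so that ψ holds at the empty trace.*

*Proof.* We construct $f:T\to A$, sending the empty trace to $a_0$, with two properties:

1. $f(w)\,E_v\,f(w^v)$ for all $w$ and $v$.
2. If $g=g^v$, the traces $g\alpha$ with α of type $v$ belong to $T$, and $b\,E_v\,f(g)$, then $f(g\alpha)=b$ for some such α.

Suppose $f$ satisfies (1.) on the proper prefixes of $w$. Then it can be extended to $w$. If $w$ has one maximal occurrence, of type $v$, put $f(w)=f(w^v)$. If it has two, their types $u,v$ are adjacent and $f(w^u)\,E_v\,f((w^u)^v)\,E_u\,f(w^v)$. Commutation gives a value with $f(w^u)\,E_u\,f(w)\,E_v\,f(w^v)$.

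We introduce the letters one at a time. Suppose $f$ is defined on the traces of $T$ over the letters introduced so far. Consider a requirement $(g,v,b)$ as in (2.), and take a new letter α of type $v$.

Write $g=g_0s_1\cdots s_r$, where $g_0$ consists of the occurrences below α in $g\alpha$. The $s_i$ commute with α, so they form a chain. Put $g_i=g_0s_1\cdots s_i$. The prefixes of $g\alpha$ containing α are exactly the $g_i\alpha$. Their maximal occurrences are α and, if $i>0$, also $s_i$.

Set $f(g_r\alpha)=b$ and work downwards. If $s_i$ has type $u$, then $f(g_i\alpha)\,E_v\,f(g_i)\,E_u\,f(g_{i-1})$. By commutation we can choose $f(g_{i-1}\alpha)$ with

$$f(g_i\alpha)\;E_u\;f(g_{i-1}\alpha)\;E_v\;f(g_{i-1}).$$

Extend $f$ to the remaining new traces by induction on length. There are countably many letters and requirements, so dovetailing takes care of all of them.

Pull the unary symbols back along $f$. We claim that if χ has modal depth $e$ and $\mathrm{alt}(w)+e\le d$, then χ holds at $w$ exactly when it holds at $f(w)$. Consider the inductive step for $\Diamond_G$. A witness in $T$ maps to a witness in $\mathfrak A$, by property (1.) and inequality (4). Conversely, (4) shows that all reduced traces $E_G$-related to $w$ lie in $T$ and fall under the induction hypothesis. So a path to a witness in $\mathfrak A$ lifts step by step, by property (2.). ∎

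### 5.3 Ordering the walls

**Lemma 5.2.** *$T$ has a schedule of length at most $dk(k+1)$ and height $d(2k+3)$.*

*Proof.* Put $h=d(2k+3)$ and $M=d(k+1)$. A *ladder* on a $v$-wall $H$ is a trace $w_0s_1\cdots s_h\in H$ in which the letters $s_i$ have types in $N(v)$. Then $s_1<\dots<s_h$, and consecutive types are different. The $i$-th *rung* of the ladder is the wall that has the type of $s_i$ and contains $w_0s_1\cdots s_i$.

Let $R_0$ be the set of all walls. Let $R_{n+1}$ consist of the walls in $R_n$ that have a ladder with all rungs in $R_n$. We will show that $R_M$ is empty.

This suffices. Split each $R_n\setminus R_{n+1}$ into batches by type, and order the batches by increasing $n$. Consider batch $j$, of type $v$, inside $R_n\setminus R_{n+1}$. A trace $w$ has at most one maximal occurrence whose type $u$ is in $N(v)$. If it has one and $b_u(w)>j$, make $w^u$ the parent of $w$, with edge label $u$. On the walls of the batch, this forest generates the relations $E_u^{>j}$. A branch with $h$ edges would be a ladder whose rungs lie in later batches, hence in $R_n$. No wall of the batch has such a ladder.

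For a $v$-wall $H$ and $w\in H$, take the down-closure of the occurrences whose types are outside $\{v\}\cup N(v)$. Steps inside $H$ do not change it. It is therefore a common prefix of all traces in $H$, which we denote by $p(H)$.

Suppose $H_0\in R_M$. For $n\le M$ we construct walls $H_n\in R_{M-n}$, of types $v_n$, with the following properties.

- The sequence $v_0,\dots,v_n$ is a walk in Γ with $v_{i+1}\ne v_{i-1}$ throughout.
- If $n\geq 1$, then $p(H_n)$ contains a chain $q_1<\dots<q_n<q$, where $q_i$ has type $v_i$. The type of $q$ differs from $v_n$ and lies in a common group with it.

Given $H_n$ with $n<M$, take a ladder $w_0s_1\cdots s_h$ on it with rungs in $R_{M-n-1}$. The ladder belongs to $T$, so some $2k+3$ consecutive letters $s_i$ have their types in one group. Leaving out the first of them, at least $k+1$ have a type other than $v_{n-1}$. (For $n=0$ no type is excluded.)

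Choose two of these with the same type, say $s_j$ and $s_i$ with $j<i$. Then $j+2\le i$. Let $v_{n+1}$ be their type, and let $H_{n+1}$ be the $i$-th rung.

For $n\ge1$ we claim that $q<s_j$ in the ladder. Suppose $q$ commuted with both $s_{j-1}$ and $s_j$. Then the types of $q_n,s_{j-1},q,s_j$ would form a 4-cycle excluded by (t3). So $q$ is comparable with one of these two occurrences. It lies in the prefix $p(H_n)$ of $w_0$, so it is the smaller one. This proves the claim.

The type of $s_{i-1}$ is different from $v_{n+1}$, and by (t1) it is not adjacent to $v_{n+1}$. Hence $p(H_{n+1})$ contains $s_{i-1}$ and everything below it. The new chain is $q_1<\dots<q_n<s_j<s_{j+1}$.

Finally, $p(H_M)\in T$ contains a chain with types $v_1,\dots,v_M$. Some $k+1$ consecutive types among them lie in one group. They form a non-backtracking walk that repeats a vertex, so they include a cycle. This contradicts (t2). ∎

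### 5.4 Size of models and complexity

By Lemmas 5.1 and 5.2 and Corollary 3.2, ψ has a finite model. Its size is bounded by a tower of $O(d^2)$ exponentials in $|\psi|$. Searching all structures up to this size places satisfiability in Tower.

## 6 Lower bounds

### 6.1 Undecidability

In each case below we give a recursive family of formulas whose satisfiability problem is undecidable and co-recursively enumerable. Finite satisfiability is recursively enumerable, so the finite model property fails as well.

**Triangles.** Maddux [14] proved that the equational theory of three-dimensional diagonal-free cylindric algebras is undecidable. Equivalently, modal satisfiability over three pairwise commuting equivalences is undecidable; see also [8, Chapter 8]. This problem embeds into both of our logics. From now on assume that Γ has no triangle.

**Longer cycles.** Let $C$ be an induced cycle of length at least 4. Let $W$ be the right-angled Coxeter group generated by involutions $v\in C$, where adjacent generators commute. Its elements are the reduced traces with one letter of each type, and its $v$-classes are the pairs $\{w,wv\}$ [7].

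The *domino problem* for $W$ takes a finite set of tiles and symmetric relations $D_v$ on it. It asks for a labelling τ of $W$ with $(\tau(w),\tau(wv))\in D_v$ for all $w$ and $v$.

This problem is undecidable. For $|C|=4$, the group $W$ contains $\mathbb Z^2$. For $|C|\ge5$, it is the reflection group of a right-angled hyperbolic polygon, and contains the fundamental group of a closed orientable surface of genus at least 2. These subgroups have undecidable domino problems [3, 1], and undecidability passes from a finitely generated subgroup to the whole group [2].

Use a unary symbol for each tile and further symbols $B_v$, $v\in C$. Let θ say that exactly one tile holds and that, for all distinct $u,v\in C$ and all $(s,s')\notin D_v$,

$$\Diamond_vB_v\wedge\Diamond_v\neg B_v,\qquad \neg(\Diamond_uB_v\wedge\Diamond_u\neg B_v),\qquad \neg\big(\Diamond_v(B_v\wedge s)\wedge\Diamond_v(\neg B_v\wedge s')\big).$$

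A tiling makes θ true throughout $W$, with $B_v$ recording the parity of the number of letters $v$.

Conversely, suppose θ holds throughout an $E_C$-class of some model. We map $W$ into this class so that $f(w)$ and $f(wv)$ are $E_v$-related and disagree on $B_v$. Proceed by induction on length. If $w$ has one maximal occurrence, use the first formula. If it has two, of types $u$ and $v$, choose $f(w)$ by commutation as in Lemma 5.1. The second formula gives

$$B_u(f(w))=B_u(f(w^v))\ne B_u(f((w^u)^v))=B_u(f(w^u)),$$

and likewise for $v$. By the third formula, the tiles of the elements $f(w)$ form a tiling.

We apply this in three situations.

- If Γ is not a forest, let $C$ be a shortest cycle. Use the $\mathrm{UNFO}_\emptyset$ sentence $\forall x\,\theta(x)$.
- If (t2) fails for a group $G$, let $C$ be a shortest cycle inside $G$. Use $\Box_G\theta$.
- If (t3) fails for $C=abcd$, with $a,c\in G$ and $b,d\in G'$, use $\Box_G\Box_{G'}\theta$. The relations $E_{\{a,c\}}$ and $E_{\{b,d\}}$ commute, so $E_C\subseteq E_G\circ E_{G'}$.

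**An edge inside $Q$.** Let the edge be $\{1,2\}$. We encode tilings of $\mathbb N^2$ [3]. State that each element has exactly one tile, and that $\forall x\exists y\,(R_i(x,y)\wedge E_i(x,y))$ for $i=1,2$. For horizontally incompatible tiles $s,s'$, add

$$\neg\exists xx'yy'\,\big(R_1(x,x')\wedge E_2(x,y)\wedge E_2(x',y')\wedge E_1(y,y')\wedge s(y)\wedge s'(y')\big).$$

For vertically incompatible tiles, add the same with 1 and 2 exchanged.

A tiling gives a model whose classes are the rows and columns. Conversely, in any model take an $R_1$-path $(a_i)$ and an $R_2$-path $(b_j)$ from the same element. Commutation gives $c_{ij}$ with $a_i\,E_2\,c_{ij}\,E_1\,b_j$. The tiles of the $c_{ij}$ tile $\mathbb N^2$. This completes the proof of Theorem 1.1.

### 6.2 Every cycle is Tower-hard

It remains to treat the cycle $\Gamma=\mathbb Z_n$, $n\ge4$, using singleton groups only. We first isolate a hard problem about trees.

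**Pair formulas.** A *tree of level $j$* consists of a colour, from a given finite set, and a set of trees of level $j-1$, its *children*. At level 0 there are no children.

A *pair formula* $\varphi(X,Y)$ of level $j$ is a positive Boolean combination of conditions on the two root colours and, if $j>0$, of formulas

$$\mathsf Q x{\in}X\ \mathsf Q'y{\in}Y\ \varphi'(x,y)\qquad\text{and}\qquad \mathsf Q y{\in}Y\ \mathsf Q'x{\in}X\ \varphi'(x,y).$$

Here $\mathsf Q,\mathsf Q'\in\{\forall,\exists\}$ range over children, and φ′ has level $j-1$. Equality of trees is expressed by a pair formula eq.

**Lemma 6.1.** *Satisfiability of pair formulas is Tower-hard.*

*Proof.* Let $N_0=1$ and $N_{j+1}=2^{N_j}$. Given $h$ in unary and a tile set with a distinguished tile, it is Tower-hard to decide whether the $N_h\times N_h$ torus has a tiling that uses this tile. This is the standard simulation of Turing machines [4, Section 6.1].

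Let a colour consist of a tile and of bits $b^i,c^i$ for $i=1,2$. We define *valid* trees and their numbers $\nu^1,\nu^2$. All trees of level 0 are valid, with both numbers 0. A tree of level $j+1$ is valid if:

- its children are valid, and every *position* below $N_j$ equals $\nu^1(x)$ for some child $x$;
- children at the same position have the same colour;
- $c^i=1$ at a position exactly when $b^i=1$ at all smaller positions.

Its number $\nu^i$ has the binary digits $b^i$.

On valid trees we express the following relations by induction. At level 0 they are constant.

| Relation | Pair formula |
|---|---|
| $\nu^i(X)=\nu^i(Y)$ | $\forall x\exists y\,(\nu^1(x)=\nu^1(y)\wedge b^i(x)=b^i(y))$ |
| $\nu^i(X)\ne\nu^i(Y)$ | $\exists x\exists y\,(\nu^1(x)=\nu^1(y)\wedge b^i(x)\ne b^i(y))$ |
| $\nu^i(Y)$ is the cyclic successor of $\nu^i(X)$ | $\forall x\exists y\,(\nu^1(x)=\nu^1(y)\wedge b^i(y)=b^i(x)\oplus c^i(x))$ |
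| $\nu^1(Y)=0$ | $\exists x\forall y\ b^1(y)=0$ |
| $\nu^1(Y)\ne0$ | $\exists x\exists y\ b^1(y)=1$ |

The statement "$X=Y$ and $X$ is valid" is now a pair formula. Besides eq, it says that there is a child, that each $x$ equals some valid $y$, and that any $x,y$ have different positions or equal colours. It also says that each $x$ has some $y$ at the cyclically next position, with $c^i(y)=1$ if that position is 0 and $c^i(y)=c^i(x)b^i(x)$ otherwise.

At level $h+1$, state that $X=Y$, that all children are valid, and that some child has the distinguished tile. Regard $(\nu^1,\nu^2)$ as coordinates. State that children with equal coordinates have equal tiles, and that every child has a right and an upper neighbour with matching tiles. The formula has elementary size and is satisfiable exactly when the tiling exists. ∎

**Reading trees in a structure.** Two trees can be compared in a grid when they branch in adjacent directions. Their subtrees then branch in other directions, so we copy them around the cycle before comparing them.

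A *presentation* is a triple $\pi=(m,\varepsilon,P)$, with $m\in\mathbb Z_n$, $\varepsilon=\pm1$, and a family $P$ of unary symbols $P_{j,c}$ indexed by levels and colours. Put $\pi'=(m+2\varepsilon,-\varepsilon,P)$.

An element is *$j$-marked* for π if it satisfies $\Diamond_{m+\varepsilon}P_{j,c}$ for some $c$. Its colour at level $j$ is the least such $c$, or a default colour if there is none. Marks and colours are the same for π and π′.

Let $\mathrm{val}_j(w,\pi)$ be the tree with the level-$j$ colour of $w$ whose children are the trees $\mathrm{val}_{j-1}(z,\pi')$, for the $(j-1)$-marked elements $z$ of the $m$-class of $w$. Induction on $j$, using commutation, shows that

$$\mathrm{val}_j(\cdot,\pi)\text{ is constant on }(m+\varepsilon)\text{-classes.}\tag{5}$$

We define three kinds of modal formulas by recursion on the level $j$. Every recursive call uses its own fresh symbols. We omit $P$ from the notation.

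- $\mathrm{Grid}(\varphi,\pi,\rho)$ is defined for $\pi=(m,+)$ and $\rho=(m+1,-)$. Translate conditions on colours directly. Translate a quantifier over $X$ by $\Diamond_m$ or $\Box_m$, relativized to the elements $(j-1)$-marked for π. Treat quantifiers over $Y$ likewise, using $m+1$ and ρ. Replace each lower-level formula φ′ by $\mathrm{Link}(\varphi',\pi',\rho')$.
- $\mathrm{Turn}(\pi,\rho)$ is defined for $\pi=(m,-)$ and $\rho=(m,+)$. It says that the two colours agree. For $j>0$, it also says that the same elements of the $m$-class are $(j-1)$-marked for π and ρ, and that these elements satisfy $\mathrm{Link}(\mathrm{eq},\rho',\pi')$.
- $\mathrm{Link}(\varphi,\pi,\rho)$ is defined for $\pi=(a,-)$ and $\rho=(b,+)$. Its *arc* is $a,a+1,\dots,b$. Insert presentations with fresh symbols to obtain the sequence
$$(a,-),\ (a,+),\ (a+1,-),\ (a+1,+),\ \dots,\ (b,-),\ (b,+).$$
Assert Turn for each consecutive pair $(m,-),(m,+)$. Assert Grid for each consecutive pair $(m,+),(m+1,-)$, with φ for the first such pair and eq for the others.

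A call from Grid has the arc $m+2,\dots,m-1$, with $n-2\ge2$ vertices, so φ is used. A call from Turn has the arc $m+2,\dots,m-2$, which may be a single vertex, but then φ is eq. All these formulas have elementary size.

Induction on $j$, using (5), shows the following in every Γ-structure. Turn implies that the two values are equal. Grid and Link imply that the two values satisfy φ. Thus φ is satisfiable whenever $\mathrm{Link}(\varphi,(0,-),(1,+))$ is, where the two initial presentations use disjoint symbols.

**Building a model.** For the converse we use the structure of all reduced traces. Its letters of type $m$ are the pairs $(m,x)$, where $x$ is a tree.

Say that $\pi=(m,\varepsilon)$ *displays* a tree $X$ of level $j$ at $w$ if $w=w^m$ and $w$ has the colour of $X$. For $j>0$ we also require that the $(j-1)$-marked elements of its $m$-class are exactly the $w(m,x)$ with $x\in X$, and that π′ displays $x$ at $w(m,x)$.

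Displays can be transported. If π displays $X$ at $w$, the letter β has type $m+\varepsilon$, and $w\beta$ is reduced, then π displays $X$ at $w\beta$. This holds because β commutes with all letters of the display and does not affect marks.

**Claim 6.2.** *Let $S$ be a set of reduced traces of equal length, none having a maximal occurrence with type in the arc of $\mathrm{Link}(\varphi,\pi,\rho)$. Suppose that at each $w\in S$, the presentations π and ρ display trees $X_w$ and $Y_w$ satisfying φ. Then the fresh symbols can be interpreted so that this Link formula holds on $S$.*

*Proof.* We use induction on the level $j$. The inserted presentation $(a,+)$, if there is one, should display $X_w$. The later inserted ones should display $Y_w$.

Let $(m,\varepsilon,P)$ be an inserted presentation that should display $Z_w$. Both $m$ and $m+\varepsilon$ belong to the arc. For each $w\in S$ and each branch $Z_w=x_0\ni x_1\ni\dots\ni x_r$, with $r\ge0$, put $P_{j-r,c}$ on the trace

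$$w\,(m,x_1)(m+2\varepsilon,x_2)(m,x_3)\cdots$$

ending with the letter for $x_r$. Here $c$ is the colour of $x_r$.

These traces are reduced, because $m$ and $m+2\varepsilon$ are distinct and nonadjacent. Each of them determines $r$ by its length, and then determines $w,x_1,\dots,x_r$. Neither they nor the other members of the classes inspected by the display have a maximal occurrence of type $m+\varepsilon$. So on all these elements, $\Diamond_{m+\varepsilon}P_{j-r,c}$ agrees with $P_{j-r,c}$. This gives the required displays.

For a Grid conjunct in directions $m$ and $m+1$, a recursive call for φ′ is needed at the traces $w(m,x)(m+1,y)$ such that $\varphi'(x,y)$ holds. Both $x$ and $y$ are displayed there, by transport. The maximal occurrences have types $m$ and $m+1$, which avoid the new arc.

For a Turn conjunct, the recursive call is needed at the traces $w(m,x)$. Their maximal occurrences have types in $\{m-1,m,m+1\}$, which again avoid the new arc.

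In both cases the traces have equal length, so the induction hypothesis applies. Distinct calls use disjoint fresh symbols, so their interpretations can be combined. ∎

If $\varphi(X,Y)$ holds, display $X$ and $Y$ at the empty trace in the same way and apply the claim. Together with Lemma 6.1, this proves Tower-hardness and completes the proof of Theorem 1.2.

## 7 Conclusion

We have determined which commutation laws preserve decidability and the finite model property, both for the unary negation fragment and for modal logic with common knowledge.

Several questions are not settled here. For forests we prove only elementary upper bounds. In the undecidable cases we have not classified finite satisfiability. We also do not address the question on the full guarded negation fragment raised in [6]. A natural next step is to combine commutation laws with inclusions between the equivalences.
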